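\documentclass[10pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\Var}{\mathrm{Var}_\mu}
\newcommand{\Ent}{\mathrm{Ent}_\mu}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}

\begin{document}

\title[A variational proof of transportation-variance inequalities]{A short variational proof of the quadratic transportation-variance inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Working along the heat flow, Liu showed that the Poincar\'e inequality with constant $C_P$ yields $W_2^2(f\mu,\mu)\leqslant 2C_P\mathrm{Var}_\mu(f)$ and four related bounds. We give a short proof that involves no evolution equation. We maximize one functional over probability densities and apply the Poincar\'e inequality once, to the maximizer. The outcome is
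\[ W_2(f\mu,\mu)\leqslant \tfrac43\sqrt{C_P}\,\operatorname{arcosh}\int f^{3/2}\,\mathrm{d}\mu, \]
from which all five bounds follow by calculus, with smaller constants. In particular, $2C_P$ above can be replaced by $\frac{16}{9}C_P$.
\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

This note gives a simpler proof of Liu's theorem \cite[Theorem 1.1]{Liu}, which characterizes the Poincar\'e inequality through upper bounds on the quadratic Wasserstein distance. We keep the setting of that paper. Thus $E$ is a complete connected finite-dimensional Riemannian manifold with distance $d$, and $\mu=e^{-V}\mathrm{d}x$ is a probability measure with $V\in C^1(E)$. We write $\mu(h)=\int h\dd\mu$ and $\Gamma(h,h)=|\nabla h|^2$. The domain $\mathbb{D}(\Gamma)$ consists of all $h\in L^2(\mu)$ whose weak gradient is in $L^2(\mu)$. It contains the bounded Lipschitz functions, and $C_c^\infty(E)$ is dense in it because $E$ is complete. For a probability measure $\nu=f\mu$, set
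\[ \Var(f)=\mu(f^2)-\mu(f)^2,\qquad \Ent(f)=\mu(f\log f),\qquad W_2^2(\nu,\mu)=\inf_{\gamma}\int d^2\dd\gamma, \]
where $\gamma$ runs over the couplings of $\nu$ and $\mu$. The Poincar\'e inequality (PI) with constant $C_P$ is the statement
\[ \Var(h)\leqslant C_P\,\mu(\Gamma(h,h)),\qquad h\in\mathbb{D}(\Gamma). \]

Jourdain \cite{Jourdain} found that, on the real line, PI is equivalent to an inequality of the form $W_2^2(\nu,\mu)\leqslant C_V\Var(f)$. In higher dimension, Ding \cite{Ding} studied such bounds for the R\'enyi-Tsallis divergences, and Ledoux \cite{Ledoux} proved the equivalence with $C_V\leqslant 4C_P$. Liu \cite{Liu} reached $C_V\leqslant 2C_P$ and added four more characterizations. Here is his theorem, with improved constants in the direct implication.

\begin{theorem}\label{Thm1}
For $C>0$, consider the following inequalities, each required for all probability measures $\nu=f\mu$ (with $f\in\mathbb{D}(\Gamma)$ in the last two):
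\begin{enumerate}
\item $W_2^2(\nu,\mu)\leqslant 2C\sqrt{\Var(f)\,\Ent(f)}$;
\item $W_2^2(\nu,\mu)\leqslant 2C\,\Var(f)$;
\item $W_2^2(\nu,\mu)\leqslant 2C\inf\limits_{p\geqslant1}\big\{p^2(\Var(f))^{1/p}\big\}$;
\item $W_2^2(\nu,\mu)\leqslant 2C\inf\limits_{p\geqslant1}\big\{p^2\big(C\mu(\Gamma(f,f))\big)^{1/p}\big\}$;
\item $W_2^2(\nu,\mu)\leqslant 2C^2\mu(\Gamma(f,f))$.
\end{enumerate}
If PI holds with constant $C_P$, then all five hold with $C=\frac{2\sqrt2}{3}C_P$, hence also with $C=C_P$. For (2) and (3) one may take $C=\frac89C_P$.

In the other direction, each of (1), (4), (5) implies PI with constant $\sqrt2\,C$, and each of (2), (3) implies PI with constant $2C$.
\end{theorem}

\begin{remark}\label{Rem1}
In \cite{Liu} the five inequalities are written with $C=C_P$, and the converse is stated with constant $\sqrt2\,C_P$ for all of them, with the comment that perturbation does not give this directly for (2). If $C_P$ already denotes a Poincar\'e constant of $\mu$, that conclusion is automatic. If it denotes an arbitrary constant, the conclusion is false for (2) and (3): we show in Section \ref{Circle} that $2C$ is optimal in those two cases.
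\end{remark}

Both proofs in \cite{Liu} move $\nu$ to $\mu$ along the heat semigroup $P_t$. The shorter one builds on Kuwada \cite{Kuwada} and Ledoux \cite{Ledoux}. It couples $P_t$ with the Hamilton-Jacobi semigroup, run on a time scale adapted to $\Ent(P_tf)$, and then uses the entropy dissipation identity and the exponential decay of the variance. The longer one differentiates $W_2$ along the flow. We need neither semigroup, and so none of the differentiations and integrations by parts that come with them. The direct part of Theorem \ref{Thm1} will be read off from one inequality.

\begin{theorem}\label{Thm2}
If PI holds with constant $C_P$, then every probability measure $\nu=f\mu$ satisfies
\begin{equation}\label{eq-main}
W_2(\nu,\mu)\leqslant \frac43\sqrt{C_P}\,\arcosh\mu(f^{3/2}).
\end{equation}
\end{theorem}

The method of proof is due to Fontbona, Gozlan and Jabir \cite{FGJ}. They recover the Otto-Villani theorem \cite{OV} by minimizing $\sqrt{a\Ent(f)}-W_2(f\mu,\mu)$, expressing a minimizer through a Kantorovich potential, and contradicting the logarithmic Sobolev inequality. Our contribution is the choice of functional. With $\mu(f^{3/2})$ in place of the entropy, the \emph{square root} of an extremal density is an affine function of the potential, cut off at zero. Its Dirichlet energy is then bounded by a multiple of the transportation cost, and PI applies to the density itself. A related use of PI, to bound the Wasserstein gradient of the variance from below, appears in Chewi et al.\ \cite{Chewi}, who deduce a weaker transportation inequality by a gradient flow. To our knowledge, (\ref{eq-main}) and the resulting bound $C_V\leqslant\frac{16}{9}C_P$ are new. For the converse we claim no novelty: we use the linearization of \cite{OV}, as in \cite{Jourdain}.

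Section \ref{Key} proves Theorem \ref{Thm2}, and Section \ref{Deduce} derives Theorem \ref{Thm1} from it. Section \ref{Circle} contains the example announced in Remark \ref{Rem1} and is not needed for either theorem.

\section{The proof of Theorem \ref{Thm2}}
\label{Key}

We rely on two textbook facts about optimal transportation.
\begin{enumerate}
\item[(A)] \emph{Kantorovich duality} \cite[Theorems 4.1 and 5.10]{Villani}. For a continuous cost $c\geqslant0$ on $E\times E$, the minimum of $\int c\dd\gamma$ over couplings of $\nu$ and $\mu$ is attained. It equals the supremum of $\nu(u)+\mu(v)$ over bounded continuous $u,v$ with $u(x)+v(y)\leqslant c(x,y)$. If $c$ is bounded and Lipschitz, the supremum is attained by a pair of $c$-transforms, which are then bounded and Lipschitz too.
\item[(B)] On a bounded, complete and separable metric space, the quadratic Wasserstein distance metrizes weak convergence \cite[Theorem 6.9]{Villani}.
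\end{enumerate}

\begin{proof}
Fix $K>\frac43\sqrt{C_P}$ and $R>0$. Let $\mathcal{D}$ be the set of probability densities in $L^{3/2}(\mu)$. For $g\in\mathcal{D}$, let $w(g)$ be the quadratic Wasserstein distance between $g\mu$ and $\mu$ for the bounded metric $\rho=\min\{d,R\}$, and put
\[ J(g)=w(g)-K\arcosh\mu(g^{3/2}). \]
By Jensen's inequality $\mu(g^{3/2})\geqslant1$, with equality only for $g=1$. We show that $J$ is maximal at $g=1$, where it vanishes.

\textbf{Step 1}. A maximizer exists.

Since $w\leqslant R$, a maximizing sequence is bounded in $L^{3/2}(\mu)$, so a subsequence converges weakly there to some $g\in\mathcal{D}$. Along this subsequence $w$ converges to $w(g)$ by (B), and the norm is weakly lower semicontinuous. Hence $g$ maximizes $J$.

Suppose that $g\neq1$. Then the numbers $w=w(g)$ and $s=\sqrt{\mu(g^{3/2})^2-1}$ are positive. Let $\gamma$ and $(u,v)$ be the optimizers given by (A) for $g\mu$, $\mu$ and the cost $\rho^2$.

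\textbf{Step 2}. With $a=s/(3Kw)$, there is a constant $b$ such that
\begin{equation}\label{eq-EL}
g=(au-b)_+^2\qquad\mu\text{-a.e.}
\end{equation}

Take $k\in\mathcal{D}$ and let $g_t=g+t(k-g)$ for $t\in[0,1]$. Duality with the same pair $(u,v)$, and dominated convergence, give respectively
\[ w(g_t)^2\geqslant w^2+t\,\mu\big(u(k-g)\big),\qquad \mu(g_t^{3/2})=\mu(g^{3/2})+\tfrac32t\,\mu\big(\sqrt g\,(k-g)\big)+o(t). \]
The derivative of $\arcosh$ at $\mu(g^{3/2})$ is $1/s$. So $J(g_t)\leqslant J(g)$ yields, as $t\to0$,
\[ \frac1{2w}\,\mu\big(u(k-g)\big)\leqslant\frac{3K}{2s}\,\mu\big(\sqrt g\,(k-g)\big), \]
that is, $\mu\big((au-\sqrt g)k\big)\leqslant\mu\big((au-\sqrt g)g\big)=:b$. As $k$ is arbitrary, $au-\sqrt g\leqslant b$ almost everywhere. Equality holds almost everywhere on $\{g>0\}$, because $b$ is the mean of $au-\sqrt g$ under $g\mu$. This is (\ref{eq-EL}).

\textbf{Step 3}. PI rules out (\ref{eq-EL}).

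For $\gamma$-almost every $(x,y)$ we have $u(x)+v(y)=\rho^2(x,y)$, and $u$ is differentiable at $x$ by Rademacher's theorem. For such a pair and all $z\in E$,
\[ u(z)-u(x)\leqslant\rho^2(z,y)-\rho^2(x,y)\leqslant2\rho(x,y)\,d(x,z)+d^2(x,z). \]
Thus $|\nabla u(x)|\leqslant2\rho(x,y)$, and integration against $\gamma$ gives $\mu(g|\nabla u|^2)\leqslant4w^2$.

By (\ref{eq-EL}) we may take $g$ bounded and Lipschitz, with $|\nabla g|^2=4a^2g|\nabla u|^2$. The Cauchy-Schwarz inequality gives $\mu(g^{3/2})^2\leqslant\mu(g^2)\mu(g)=\mu(g^2)$. Therefore
\[ s^2\leqslant\Var(g)\leqslant C_P\,\mu(|\nabla g|^2)\leqslant16\,C_P\,a^2w^2=\frac{16\,C_P}{9K^2}\,s^2<s^2. \]
This contradiction shows that $g=1$. Hence $J\leqslant0$ on $\mathcal{D}$, for every $R$.

\textbf{Step 4}. The truncation is removed.

We may assume $f\in\mathcal{D}$. Any bounded continuous pair with $u(x)+v(y)\leqslant d^2(x,y)$ also satisfies $u(x)+v(y)\leqslant\rho^2(x,y)$ once $R$ is large. So $\nu(u)+\mu(v)\leqslant\big(K\arcosh\mu(f^{3/2})\big)^2$. Taking the supremum by (A) and letting $K$ decrease to $\frac43\sqrt{C_P}$ proves (\ref{eq-main}).
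\end{proof}

\section{The proof of Theorem \ref{Thm1}}
\label{Deduce}

\begin{proof}
We treat the two directions in turn.

\textbf{Part 1}. Assume PI. We may suppose $f\in L^2(\mu)$, and we write $M=\mu(f^{3/2})$. As above, $M^2-1\leqslant\Var(f)$. For $p\geqslant1$ and $r>0$ we have $r^{1-1/p}\leqslant\sqrt{1+r^2}$, so
\[ \arcosh M=\int_0^{\sqrt{M^2-1}}\frac{\mathrm{d}r}{\sqrt{1+r^2}}\leqslant\int_0^{\sqrt{\Var(f)}}r^{\frac1p-1}\dd r=p\,(\Var(f))^{\frac1{2p}}. \]
Now (\ref{eq-main}) gives
\[ W_2^2(\nu,\mu)\leqslant\tfrac{16}{9}C_P\,p^2(\Var(f))^{1/p}. \]
This is (3) with $C=\frac89C_P$, and the case $p=1$ is (2). Inserting PI on the right gives (4) and (5) with $C=\frac{2\sqrt2}{3}C_P$, because $2\big(\frac{2\sqrt2}{3}\big)^{1+1/p}\geqslant\frac{16}{9}$.

For (1), put $f_t=1-t+tf$, and let $m$ be the measure $(1-t)(f-1)^2\dd t\dd\mu$ on $[0,1)\times E$. Taylor's formula at the point $1$, applied to $x^{3/2}$, $x^2$ and $x\log x$, reads
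\[ M-1=\frac34\int f_t^{-1/2}\dd m,\qquad\Var(f)=2\int\mathrm{d}m,\qquad\Ent(f)=\int f_t^{-1}\dd m. \]
The linear terms vanish since $\mu(f)=1$. By the Cauchy-Schwarz inequality, $M-1\leqslant\frac{3}{4\sqrt2}\sqrt{\Var(f)\Ent(f)}$. Moreover $(\arcosh M)^2\leqslant2(M-1)$, since $\cosh r\geqslant1+r^2/2$. Hence (\ref{eq-main}) gives
\[ W_2^2(\nu,\mu)\leqslant\tfrac{32}{9}C_P(M-1)\leqslant\tfrac{4\sqrt2}{3}C_P\sqrt{\Var(f)\,\Ent(f)}, \]
which is (1) with $C=\frac{2\sqrt2}{3}C_P$.

\textbf{Part 2}. Assume one of (1)--(5). By density it suffices to prove PI for $h\in C_c^\infty(E)$ with $\sigma^2=\Var(h)>0$. Put $\mathcal{E}=\mu(\Gamma(h,h))$. For small $\varepsilon>0$, the function $f=1+\varepsilon(h-\mu(h))$ is a probability density with
\[ \Var(f)=\varepsilon^2\sigma^2,\qquad\Ent(f)=\tfrac12\varepsilon^2\sigma^2+o(\varepsilon^2),\qquad\mu(\Gamma(f,f))=\varepsilon^2\mathcal{E}. \]
Taking $p=1$ in (3) and (4), we get $W_2^2(f\mu,\mu)\leqslant B\varepsilon^2+o(\varepsilon^2)$, where
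\[ B=\sqrt2\,C\sigma^2\ \text{ under (1)},\qquad B=2C\sigma^2\ \text{ under (2) or (3)},\qquad B=2C^2\mathcal{E}\ \text{ under (4) or (5)}. \]
Let $L$ bound the Hessian of $h$. Taylor's formula along a minimizing geodesic gives $h(x)-h(y)\leqslant|\nabla h(y)|\,d(x,y)+Ld^2(x,y)$. Integrating against an optimal coupling of $f\mu$ and $\mu$, we obtain
\[ \varepsilon\sigma^2\leqslant\sqrt{\mathcal{E}}\,W_2(f\mu,\mu)+L\,W_2^2(f\mu,\mu). \]
Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $\sigma^4\leqslant B\mathcal{E}$. In the three cases this means $\sigma^2\leqslant\sqrt2\,C\mathcal{E}$, $\sigma^2\leqslant2C\mathcal{E}$ and $\sigma^2\leqslant\sqrt2\,C\mathcal{E}$, respectively.
\end{proof}

\section{Optimality of the converse for (2) and (3)}
\label{Circle}

\begin{proposition}
Let $\mu$ be the uniform probability measure on $E=\mathbb{R}/2\pi\mathbb{Z}$, whose best Poincar\'e constant is $1$. Then (2) and (3) hold with $C=\frac12$. Consequently the constant $2C$ in Theorem \ref{Thm1} cannot be lowered.
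\end{proposition}

\begin{proof}
We use the classical monotone rearrangement. Given a density $f\in L^2(\mu)$, let $G$ be the periodic primitive of $f-1$ with mean zero. The map $x\mapsto x+G(x)$ has derivative $f$ and commutes with translation by $2\pi$, so it sends $\nu=f\mu$ to $\mu$. Since $\mu(G^2G')=0$, PI on the circle gives
\[ W_2^2(\nu,\mu)\leqslant\mu(G^2f)=\mu(G^2)\leqslant\mu\big((G')^2\big)=\Var(f), \]
which is (2). The product coupling gives $W_2^2(\nu,\mu)\leqslant\pi^2/3<e^2$. Combining the two bounds and using $1-\frac1p\leqslant\log p$, we find for every $p\geqslant1$
\[ W_2^2(\nu,\mu)\leqslant e^{2(1-1/p)}(\Var(f))^{1/p}\leqslant p^2(\Var(f))^{1/p}, \]
which is (3).
\end{proof}

\end{document}
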